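# On Robust Snapshot Isolation with Repeated Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust snapshot isolation (RSI) specifies how snapshot isolation transactions interact with racy non-transactional accesses under release/acquire memory. Raad, Lahav and Vafeiadis gave two lock-based reference implementations of RSI, and stated their soundness and completeness for programs whose racing non-transactional writes store distinct values.

We remove this hypothesis. We give an eager and a lazy implementation that are sound and complete for *every* program and use no timestamps. Non-transactional reads and writes remain plain accesses. The only addition to non-transactional code is an occasional batch of plain stores in loops that write to memory. We prove that some such addition is unavoidable.

We further show that untouched non-transactional code suffices whenever at most $c$ racing writes repeat a value. A snapshot of $n$ locations then needs exactly $(c+2)(n-1)+1$ reads. The earlier theorem turns out to be false as stated, and our case $c=0$ repairs it.

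## 1 Introduction

Snapshot isolation (SI) [3,5] lets a transaction work on a snapshot of memory and commit unless a concurrent transaction writes to the same locations. In software transactional memory (STM), a transaction may also race with ordinary code, which takes no locks and follows a weak memory model.

Raad, Lahav and Vafeiadis [16] introduced *robust snapshot isolation* (RSI) for this setting, with release/acquire (RA) [14] as the underlying model. They gave a declarative specification and two lock-based implementations, one eager and one lazy. Their equivalence theorem [16, Theorem 4] states that the three have the same outcomes, provided that in each RSI-consistent execution:

> **(D)** For each location $x$ and value $v$, either there is at most one non-transactional write of $v$ to $x$, or all such writes are ordered by happens-before with all transactions that access $x$.

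This excludes common code, such as a flag that is repeatedly raised and lowered while a transaction reads it. It is remarked in [16], without proof, that lifting (D) requires instrumenting the non-transactional writes, and the suggested remedy is to lock each of them. We know of no later work that weakens (D).

In this article we determine what it costs to lift (D). Write

$$\ell(h,n)=(h+1)(n-1)+1.$$

1. **All programs** (Theorem 1). Suppose each of $p$ threads executes a *tick* at least once every $B$ non-transactional writes. A tick consists of $p-1$ plain stores, and one tick per writing loop suffices. Then a scan of $\ell(\lfloor (p-1)B/2\rfloor,n)$ reads over the $n$ locations read by a transaction gives sound and complete implementations. There is no hypothesis on values or races.
2. **No instrumentation** (Theorem 2). Ticks are unnecessary if at most $c$ writes racing with a transaction repeat a value. This covers all loop-free programs and all programs satisfying (D).
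3. **Optimality** (Theorems 3–5). For one fixed program, no code for its transaction is sound and complete if the remaining code is untouched. The scan length in item 1 is exactly optimal, as is the length $\ell(c+1,n)$ for item 2 when the read set is known in advance. Spare tag bits in memory words do not remove the need for ticks.

We also give a counterexample to [16, Theorem 4] (Proposition 1). Accordingly, our proofs use only the definitions of [16] and none of its theorems.

**Outline.** In §2 we present the counterexample and our implementations. In §3 we recall the declarative framework. In §4 we state the soundness and completeness theorems, and in §5 the lower bounds. We discuss related and future work in §6. The appendices contain the full proofs.

## 2 Background and Main Ideas

The implementations of [16] associate a multiple-readers-single-writer lock with each location. A transaction proceeds as follows:

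- it acquires reader locks on its read set RS and write set WS, and takes a snapshot;
- it releases the locks on $\mathrm{RS}\setminus\mathrm{WS}$, and only then promotes those on WS;
- it performs its writes and releases the remaining locks.

Locks do not stop non-transactional writes. The snapshot therefore reads RS twice and compares the values. We keep the locking discipline and replace the snapshot.

### 2.1 Why Two Passes Are Not Enough

Square brackets denote transactions, and all locations initially hold 0.

```
Thread 1:  [y := 1];  x := 1;  y := 2;  z := 1;  x := 2;  y := 1
Thread 2:  [a1 := x;  a2 := y;  a3 := z]                              (ABA)
```

**Proposition 1.** *The program (ABA) satisfies (D). Both RSI implementations of [16] admit the outcome $(1,1,1)$, and RSI forbids it.*

*Proof.* No two non-transactional writes, initialisation included, store the same value to the same location. Hence (D) holds.

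Name the locations so that both passes visit them in the order $x,y,z$. Interleave the threads as follows.

| Thread 1 executes | Then thread 2 reads |
|---|---|
| `[y := 1]; x := 1` | $x,\ y$ |
| `y := 2; z := 1` | $z,\ x$ |
| `x := 2; y := 1` | $y,\ z$ |

All six reads return 1, so the transaction commits.

Under RSI (Definition 1), a write read by a transaction happens before all events of that transaction. Reading $z=1$ thus places `y := 2` before the transaction, so $y=1$ must come from the last write. This places `x := 2` before the transaction and excludes $x=1$. ∎

The flaw is that a non-transactional write may repeat the value of a *transactional* one.

Locking every non-transactional write, as suggested in [16], loses completeness. Consider:

```
x := 1; y := 2; a := y    ||    y := 1; x := 2; b := x
```

RSI allows $a=b=1$. If the writes are locked, happens-before orders the writes to each location, and this outcome requires a happens-before cycle. We therefore need a mechanism that detects interference without forcing synchronisation.

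### 2.2 Outlasting the Writers

Suppose a transaction reads $n$ locations cyclically and keeps finding the same values, although these values never form a snapshot. At every moment some location then holds a different value. That location is read within $n-1$ steps, so it must be restored by then, and another location must already have been changed. The writers thus spend two writes for every $n-1$ reads, and a sufficiently long scan outlasts any bounded number of writes.

Ticks supply the bound. For each ordered pair of threads $\tau\ne\rho$ there is a flag `d[τ][ρ]`. A tick of $\tau$ sets its flags. A scan by $\rho$ clears its flags at the start and checks them at the end. A successful scan then sees at most $B$ new writes from each thread.

Two details matter under RA. First, the scan clears a flag by an atomic exchange, since a plain store could overwrite a tick without observing it. Second, scanning threads do not share flags, since their exchanges would then synchronise.

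```
tick, in thread τ:
  for ρ ≠ τ:  d[τ][ρ] := 1

scan(RS), in thread ρ, where RS = {x1,...,xn}:
  if n = 0: return
  for τ ≠ ρ:  XCHG(d[τ][ρ], 0)                           // resets
  for the first L terms x of x1,...,xn,x1,...,xn,... :
     v := x
     if s[x] is undefined: s[x] := v
     else if v ≠ s[x]: restart
  for τ ≠ ρ:  if d[τ][ρ] ≠ 0: restart                    // checks

eager, given RS and WS:            lazy:
  for x in RS ∪ WS: lock_r x         run T with the accesses below
  scan(RS)                           scan(RS)
  for x in RS \ WS: unlock_r x       for x in RS \ WS: unlock_r x
  for x in WS: promote x             for x in WS: promote x
  run T on a local copy of s,        for (x,v) in log: x := v
    also writing to memory           for x in WS: unlock_w x
  for x in WS: unlock_w x

lazy "a := x":  if x ∉ RS ∪ WS: { lock_r x; add x to RS;
                                  s[x] := x; cur[x] := s[x] }
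                a := cur[x]
lazy "x := a":  if x ∉ RS ∪ WS: lock_r x
                add x to WS; cur[x] := a; append (x,a) to log
```

**Fig. 1.** The implementations, with scan length $L=L(n)\ge n$. The variables `s`, `cur`, `log`, RS and WS are local to an attempt. A `restart` releases all locks, restores the local variables and begins a new attempt.

As in [16], the eager implementation is *prescient*. It applies when every run of the transaction writes exactly WS, and RS is exactly the set of locations it reads without having written them first. The lazy implementation applies to all transactions. The deadlock avoidance code of [16] may be added, as it only creates failed attempts that write no data.

## 3 A Declarative Framework for STM

We recall the definitions of [16]. Programs are structured while-programs with nondeterministic choice `*`, over finite sets of locations and values. The values include $0,1,2$. Transactions contain only reads and writes, and have neither nesting nor explicit aborts. Code outside transactions may also use atomic updates, which count as both reads and writes.

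An *execution graph* has a set of events, including an initial write of 0 to each location, and four relations:

- the program order $\mathsf{po}$, with the initial writes first;
- the reads-from relation $\mathsf{rf}$, which gives each read a *source*;
- the modification order $\mathsf{mo}$, which is total on the writes to each location and is also written $<$;
- the lock order $\mathsf{lo}$, a strict partial order on the lock events of each location.

Let $\mathsf{rb}=(\mathsf{rf}^{-1};\mathsf{mo})\setminus\mathsf{id}$, and let $\mathsf{st}$ relate the events of the same transaction. For a relation $r$, put $r_I=r\cap\mathsf{st}$ and $r_T=\mathsf{st};(r\setminus\mathsf{st});\mathsf{st}$, and let $r_{loc}$ be its restriction to events on the same location. We write $[A]$ for the identity on $A$, $W$ for the writes, and $NT$ for the non-transactional events, including the initial writes. A transactional read is *external* if its source lies outside its transaction, and *internal* otherwise. The external reads form the set $R_E$.

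**Definition 1 (RSI consistency [16]).** The RSI-happens-before relation $\prec$ is the transitive closure of the union of:

1. $\mathsf{po}\setminus\mathsf{po}_I$;
2. $[W];\mathsf{po}_I;[W]$;
3. $\mathsf{rf};[NT]$;
4. $[NT];\mathsf{rf};\mathsf{st}$;
5. $\mathsf{rf}_T\cup(\mathsf{mo};\mathsf{rf})_T\cup\mathsf{mo}_T$;
6. $[R_E];\mathsf{rb}_T;[W]$.

A graph without lock events is *RSI-consistent* if $\mathsf{rf}_I\cup\mathsf{mo}_I\cup\mathsf{rb}_I\subseteq\mathsf{po}$ and ${\prec_{loc}}\cup\mathsf{mo}\cup\mathsf{rb}$ is acyclic.

Lock events are reader acquisitions $RL$ and releases $RU$, writer acquisitions $WL$ and releases $WU$, and promotions $PL$. On each lock, each thread follows a prefix of $(RL\,RU\mid WL\,WU\mid RL\,PL\,WU)^*$.

**Definition 2 (RA consistency [16]).** Let $\mathsf{hb}=(\mathsf{po}\cup\mathsf{rf}\cup\mathsf{lo})^+$. A graph without transactions is *RA-consistent* if $\mathsf{hb}_{loc}\cup\mathsf{mo}\cup\mathsf{rb}$ is acyclic and the following *lock axioms* hold:

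- (WSync) each event of $WL\cup WU\cup PL$ is $\mathsf{lo}$-comparable with every other event on its lock;
- (WEx) $[WL\cup PL];(\mathsf{lo}\setminus\mathsf{po})\subseteq\mathsf{po};[WU];\mathsf{lo}$;
- (RShare) $[RL];(\mathsf{lo}\setminus\mathsf{po});[WL\cup PL]\subseteq\mathsf{po};[RU\cup PL];\mathsf{lo}$.

In a *partial execution* of $P$, each thread has run for finitely many steps, possibly stopping inside a transaction. The set $\mathrm{outcomes}(P,M)$ collects the final values of the local variables of $P$ in those $M$-consistent executions in which all threads terminate. An implementation $[\![P]\!]$ is *sound* if $\mathrm{outcomes}([\![P]\!],\mathrm{RA})\subseteq\mathrm{outcomes}(P,\mathrm{RSI})$, and *complete* if the reverse inclusion holds.

## 4 Robust Snapshot Isolation without Distinct Values

We write $[\![P]\!]_E$ and $[\![P]\!]_L$ for the eager and lazy implementations of Fig. 1. Statements about the former assume that the transactions are prescient.

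**Arbitrary Programs.** A placement of ticks outside transactions is *$B$-paced* if no thread can perform $B+1$ non-transactional writes without a tick among them.

Every program has such a placement. Put a tick at the end of each loop body that contains a non-transactional write. No write instruction then runs twice between ticks, so $B$ may be the largest number of such instructions in a thread. Loop-free code receives no ticks. Alternatively, a local counter can trigger a tick after every $B$-th write, for any chosen $B$.

**Theorem 1 (Soundness and completeness).** *Let $P$ be any program with $p$ threads, implemented with a $B$-paced placement of ticks and with $L(n)\ge\ell(\lfloor (p-1)B/2\rfloor,n)$. Then*

$$\mathrm{outcomes}(P,\mathrm{RSI})=\mathrm{outcomes}([\![P]\!]_E,\mathrm{RA})=\mathrm{outcomes}([\![P]\!]_L,\mathrm{RA}).$$

*Proof.* Soundness is proved in §B.1 and completeness in §B.2. ∎

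**Uninstrumented Programs.** A *repeat* is a non-transactional write that is $\mathsf{mo}$-after a write of the same value. A write $w$ *races* with a transaction if the transaction has an external read $r$ of the location of $w$ such that neither $w\prec r$ nor $r\prec w$.

**Definition 3.** A program is *$c$-bounded* if the following holds for every RSI-consistent partial execution, every transaction $T$ in it, and every map $s$ from locations to values. At most $c$ repeats both race with $T$ and write the value that $s$ assigns to their location.

This is a condition on the source program alone. Every loop-free program is $c$-bounded for some $c$.

**Theorem 2 (Soundness and completeness without ticks).** *Let $P$ be $c$-bounded, and omit all ticks and flags.*

*(a) The lazy implementation is sound and complete if $L(n)\ge n(nc+1)$, and the eager one if $L(n)\ge n(nc+2)$.*

*(b) If every transaction begins by reading its read set, the eager implementation is sound and complete already for $L(n)\ge\ell(c+1,n)=(c+2)(n-1)+1$.*

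*Proof.* See §B.1 and §B.2. ∎

To compare with [16], we read (D) as a condition on partial executions, in which a write ordered with a transaction is in particular ordered with its reads. Then (D) allows at most one racing repeat for each location and value. It therefore implies $c$-boundedness, where $c$ is the largest number of locations read by one transaction. Theorem 2 thus covers every program satisfying (D), using a longer scan.

If the first alternative of (D) is amended to count *all* writes, the program is 0-bounded. For $c=0$, the lengths in (a) are $n$ and $2n$, which are those of the implementations in [16]. This repairs their theorem.

## 5 The Cost of Robust Snapshots

Let $T_n$ be the transaction $[a_1:=z_1;\dots;a_n:=z_n]$, where $n\ge2$. A *replacement* for $T_n$ is any RA code that assigns $a_1,\dots,a_n$. It may be nondeterministic, use locks, updates and extra locations, and write to the $z_i$. We first show that Theorem 1 cannot hold with all non-transactional code untouched.

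**Theorem 3 (Impossibility).** *There is a two-thread program whose only transaction is $T_2$, such that no replacement for $T_2$ is both sound and complete for that program.*

A *solo run* is a terminating run of a replacement executing alone. Let $\sigma_\alpha$ be the state in which every $z_i$ holds $\alpha$ and all other locations hold 0. A complete replacement has a solo run from $\sigma_\alpha$ that returns $(\alpha,\dots,\alpha)$.

**Theorem 4 (Optimal scan length).** *Let $C$ be a replacement for $T_n$ in thread 1.*

*(a) Suppose $C$ is sound in every loop-free $c$-bounded two-thread program. Then every solo run from $\sigma_1$ that returns $(1,\dots,1)$ accesses $z_1,\dots,z_n$ at least $\ell(c+1,n)$ times in total.*

*(b) Let $p\ge2$, $B\ge1$ and $h=\lfloor (p-1)B/2\rfloor$, and suppose $0,\dots,h+1$ are values. Suppose $C$ is sound in every loop-free $p$-thread program with at most $B$ writes per thread. Then every solo run from $\sigma_0$ that returns $(0,\dots,0)$ accesses $z_1,\dots,z_n$ at least $\ell(h,n)$ times in total.*

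These bounds equal the scan lengths of Theorem 2(b) and Theorem 1. Note that the programs in (b) are $B$-paced with no ticks.

One might try instead to *mark* locations using spare bits, as in [12], so that any overwrite is noticed. In a *tagging scheme*, memory words range over an arbitrary set. A non-transactional write of $v$ stores a fixed word $\mathrm{enc}(v)$. A non-transactional read loads a word and applies a fixed map $\mathrm{dec}$, where $\mathrm{dec}(\mathrm{enc}(v))=v$. Program locations initially hold $\mathrm{enc}(0)$. Each thread has its own replacement for $T_2$, independent of the rest of the program.

**Theorem 5 (Tags do not suffice).** *No tagging scheme is sound and complete for all loop-free four-thread programs.*

Theorems 3–5 are proved in §C.

## 6 Related and Future Work

The RSI model, the lock axioms and the locking discipline are due to Raad, Lahav and Vafeiadis [16]. Their double reading of the snapshot comes from their work on parallel snapshot isolation [15]. Other treatments of transactions alongside non-transactional code [6,7,13] study different transactional models.

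Our scan builds on the literature on atomic snapshots under sequential consistency. The double collect and handshake bits go back to Afek et al. [1]. Guerraoui and Ruppert [11] repeat a collect often enough to outlast a bounded number of identical writes. Giakkoupis et al. [9] use a register that a scanner writes and updaters overwrite; see also [18]. These algorithms add work to every update. Polling in loops, rather than at each access, is familiar from safepoints in managed runtimes. Our contribution is to combine these ideas under RA so that they exclude no RSI behaviour, and to determine the exact scan length.

On the negative side, Guerraoui et al. [10] show that parametrised opacity requires instrumentation on most memory models. That condition isolates transactions from non-transactional code, whereas RSI allows such code to observe intermediate writes. Ellen et al. [8] bound the scan time of space-optimal snapshot objects. Castañeda et al. [4] show which objects need fences or updates under RA, and Sulimany et al. [17] show that a class of adaptive snapshots needs visible reads. The schedule in our Lemma C.1 is Belady's paging rule [2].

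Several questions remain. We do not know whether the lengths in Theorem 2(a) are optimal. Theorem 5 does not cover schemes that replace non-transactional *reads* by arbitrary code. Finally, like [16], we compare terminating outcomes and prove no liveness property. In particular, a thread that ticks continually can starve a scan.

## A Auxiliary Results

A graph is *coherent* for a transitive relation $R$ if:

- (C1) $R$ is irreflexive;
- (C2) whenever $w\,R\,e$ for a write $w$ and an access $e$ to the same location, $w<e$ if $e$ is a write, and $w\le\mathrm{src}(e)$ otherwise, where $\mathrm{src}(e)$ is the source of $e$;
- (C3) every update reads from its immediate $\mathsf{mo}$-predecessor.

A graph is *local* if two conditions hold in each transaction. First, $\mathsf{mo}$ agrees with $\mathsf{po}$. Second, a read preceded in the transaction by a write to its location reads from the last such write, and all other reads are external.

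**Lemma A.1.** *(a) A graph is RSI-consistent iff it is local and coherent for $\prec$. In that case, all external reads of one location in a transaction have the same source.*

*(b) A graph satisfying the lock axioms is RA-consistent iff it is coherent for $\mathsf{hb}$.*

*Proof.* Let $R$ be $\prec$ or $\mathsf{hb}$, respectively.

*Consistency implies the conditions.* A failure of (C1) or (C2) is a forbidden cycle. The source of an update is $R$-before it, and hence $\mathsf{mo}$-before it. A write between the two would give an $\mathsf{rb};\mathsf{mo}$ cycle. This proves (C3).

For locality, $\mathsf{mo}_I\subseteq\mathsf{po}$ is assumed, and $\mathsf{rf}_I\subseteq\mathsf{po}$ makes a read external if its transaction has no earlier write to its location. Otherwise let $w$ be the last such write before the read $r$, and suppose $r$ reads from $w'\ne w$. Then $w'<w$: by $\mathsf{po}$ if $w'$ is in the transaction, and by edge 4 or 5 and (C2) if it is not. So $(r,w)\in\mathsf{rb}_I\setminus\mathsf{po}$, a contradiction.

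The source of an external read is $\prec$-before every event of its transaction. By (C2), two external reads of one location therefore have the same source.

*The conditions imply consistency.* Locality gives $\mathsf{rf}_I\cup\mathsf{mo}_I\cup\mathsf{rb}_I\subseteq\mathsf{po}$. Give each write its position in $\mathsf{mo}$ as a rank, and give each plain read the rank of its source plus $\frac12$. Both $\mathsf{mo}$ and $\mathsf{rb}$ increase rank strictly, the latter by (C3). By (C2), so does an $R_{loc}$ edge from a write.

If $r\,R\,e$ for a plain read $r$, then $\mathrm{src}(r)\,R\,e$. Indeed, either $\mathrm{src}(r)\,R\,r$, or $r$ is internal, in which case each of the edges 1–6 leaving $r$ also leaves its source. Hence $R_{loc}$ edges from reads do not decrease rank. Lock events can be removed from a cycle by transitivity. A cycle would thus consist only of $R$ edges, contradicting (C1). ∎

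In an RA-consistent graph, let $\mathrm{view}(e,x)$ be the $\mathsf{mo}$-greatest write to $x$ that equals $e$ or is $\mathsf{hb}$-before it. Coherence gives three facts:

- views are monotone along $\mathsf{hb}$;
- a plain read $r$ of $x$ reads from $\mathrm{view}(r,x)$;
- if $e\ \mathsf{hb}\ w$ for a write $w$ to $x$, then $\mathrm{view}(e,x)<w$.

The following is the lock ordering property of [16], with a direct proof.

**Lemma A.2.** *Consider two distinct sections on one lock in an RA-consistent graph, the first being $(rl,pl,wu)$.*

*(a) If the second is $(rl',ru')$, then $wu\ \mathsf{hb}\ rl'$ or $ru'\ \mathsf{hb}\ pl$.*

*(b) If the second is $(rl',pl',wu')$, then $wu\ \mathsf{hb}\ rl'$ or $wu'\ \mathsf{hb}\ rl$.*

*Proof.* Sections in one thread are ordered by $\mathsf{po}$. For different threads, WSync orders $pl$ and $rl'$. If $pl\ \mathsf{lo}\ rl'$, then WEx gives $wu\ \mathsf{hb}\ rl'$. Otherwise RShare gives $ru'\ \mathsf{hb}\ pl$ in case (a), and $pl'\ \mathsf{hb}\ pl$ in case (b). If both conclusions of (b) failed, symmetry would also give $pl\ \mathsf{hb}\ pl'$, a cycle. ∎

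## B Soundness and Completeness of the Implementations

We call the locations of $P$ *data*, as opposed to flags and locks. Failed attempts write no data. In both implementations, a committed attempt $T$ has the following shape:

1. a *reading phase*, which acquires reader locks on $\mathrm{RS}\cup\mathrm{WS}$, may read data, and finishes with a successful scan;
2. the reader releases;
3. the promotions;
4. the writes, in program order;
5. the writer releases.

We name two program points by marker events, which have only $\mathsf{po}$ edges. The marker $e_0$ follows the resets of the successful scan, and $\mathrm{end}(T)$ closes the reading phase. Let $e_1,\dots,e_L$ be the data reads of that scan, with $L=0$ if RS is empty. We call $e_0,\dots,e_L$ the *checkpoints* of $T$. All reader locks of $T$ are acquired before $e_0$.

Let $s(x)$ be the value that $T$ read for $x\in\mathrm{RS}$. We say that $x$ is *on* at a checkpoint $e$ if $\mathrm{view}(e,x)$ has value $s(x)$, and *off* otherwise. A checkpoint is *good* if every location of RS is on there.

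### B.1 Implementation Soundness

Fix an RA-consistent terminating execution $H$ of either implementation. Let $T\ne T'$ be committed attempts such that $T$ locks $x$ and $T'$ writes $x$. By Lemma A.2 and the shape of attempts:

> **(L)** Either $T'.wu_x\ \mathsf{hb}\ T.rl_x$, in which case we say that $T'$ *precedes* $T$ on $x$, or $\mathrm{end}(T)$ is $\mathsf{hb}$-before every write of $T'$. If both write $x$, then one precedes the other on $x$.

A graph $G$ is an *abstraction* of $H$ if it is local and:

- its non-transactional events are non-transactional data accesses of $H$, with the same sources;
- each of its transactions is assigned its own committed attempt $T$ and a checkpoint $\pi_T$ of that attempt;
- the writes of that transaction are writes of $T$, and each of its external reads reads from $\mathrm{view}(\pi_T,x)$ for some $x\in\mathrm{RS}$;
- $\mathsf{mo}$, and $\mathsf{po}$ between writes and between different transactions or non-transactional events, are inherited from $H$.

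For a transactional read $e$ assigned to $T$, put $\mathrm{in}(e)=\pi_T$ and $\mathrm{out}(e)=\mathrm{end}(T)$. For all other events, put $\mathrm{in}(e)=\mathrm{out}(e)=e$.

**Lemma B.1.** *In an abstraction, $a\prec b$ implies $\mathrm{out}(a)\ \mathsf{hb}\ \mathrm{in}(b)$. Every abstraction is RSI-consistent.*

*Proof.* Since $\mathrm{in}(e)$ equals or $\mathsf{po}$-precedes $\mathrm{out}(e)$, it suffices to check the six kinds of edge. Note that $\pi_T$ equals or $\mathsf{po}$-precedes $\mathrm{in}(b)$ for every $b$ in $T$.

*Edges 1–3* follow from $\mathsf{po}$ and $\mathsf{rf}$ in $H$.

*Edge 4.* Here $a=\mathrm{view}(\pi_T,x)$ for some $x$, so $a\ \mathsf{hb}\ \pi_T$.

*Edge 5,* from $T'$ to $T$. It suffices to show that $T'$ precedes $T$ on some $x$, since then

$$\mathrm{out}(a)\ \mathsf{po}\ T'.wu_x\ \mathsf{hb}\ T.rl_x\ \mathsf{po}\ \mathrm{in}(b).$$

For an $\mathsf{mo}_T$ edge, this follows from (L) and the coherence of $H$. Otherwise, $T'$ has a write $w$ to some $x$, and $T$ has a read $r$ with $w\le\mathrm{src}(r)$. If $r$ is internal, we again have an $\mathsf{mo}_T$ edge. If it is external, then $w\le\mathrm{view}(\pi_T,x)$. This excludes $\mathrm{end}(T)\ \mathsf{hb}\ w$, so $T'$ precedes $T$ by (L).

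*Edge 6,* from $T$ to $T'$. There are a read $r$ in $T$ and a write $w$ in $T'$, on some $x$, with $\mathrm{src}(r)<w$. If $r$ is internal, we have an $\mathsf{mo}_T$ edge, already treated. Otherwise $\mathrm{view}(\pi_T,x)<w$, so $T'$ does not precede $T$ on $x$. By (L), $\mathrm{out}(a)=\mathrm{end}(T)$ is $\mathsf{hb}$-before the write $b$.

This proves the first claim, and with it (C1). Condition (C3) is inherited from $H$. For (C2), let $w\prec e$, so that $w\ \mathsf{hb}\ \mathrm{in}(e)$. There are three cases.

- If $e$ is a write or is non-transactional, use the coherence of $H$.
- If $e$ is an external read of $x$, then $w\le\mathrm{view}(\pi_T,x)=\mathrm{src}(e)$.
- If $e$ is internal, then $w\ \mathsf{hb}\ \pi_T\ \mathsf{po}\ \mathrm{src}(e)$, so $w<\mathrm{src}(e)$.

Lemma A.1 concludes the proof. ∎

Suppose every committed attempt has a good checkpoint. Replace each by the source events of its transaction, with external reads taken from the views at that checkpoint, and discard the failed attempts and ticks. No value read changes. The result is an abstraction and an execution of $P$ with the outcome of $H$. **For soundness it therefore suffices to find a good checkpoint in every committed attempt.**

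Fix a committed attempt $T$ with $n=|\mathrm{RS}|\ge1$; for $n=0$ the checkpoint $e_0$ is good. Call a write to a location of RS *fresh* if it is $\mathsf{hb}$-before $e_L$ but not $\mathsf{hb}$-before $e_0$. By (L), fresh writes are non-transactional.

A location $x$ *switches at $i$* if its status differs at $e_{i-1}$ and $e_i$. In that case $\mathrm{view}(e_i,x)>\mathrm{view}(e_{i-1},x)$, so $\mathrm{view}(e_i,x)$ is fresh and is not $\mathsf{hb}$-before $e_{i-1}$. Distinct switches give distinct writes. If $x$ switches on after $T$ has already read it, the write is a repeat of value $s(x)$, and the source of the earlier read is an $\mathsf{mo}$-earlier write of that value.

**Lemma B.2.** *If $L\ge\ell(h,n)$ and $T$ has no good checkpoint, then there are at least $2h+2$ fresh writes. At least $h$ of them are repeats that write the value $s$ assigns to their location.*

*Proof.* The location read by $e_i$ is on at $e_i$. Some location is off at $e_0$, so it switches on in $(0,n]$.

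Put $i_1=n$. Given $i_j\le L$, choose a location $y_j$ that is off at $e_{i_j}$, and let $i_{j+1}$ be its next position in the cyclic order. Since $e_{i_j}$ reads a different location, $i_{j+1}\le i_j+n-1$. Hence $i_{h+1}\le n+h(n-1)=\ell(h,n)\le L$.

For $1\le j\le h$, the location $y_j$ switches on in $(i_j,i_{j+1}]$. It has been read before, so this gives $h$ repeats. Together with the switch in $(0,n]$, we have $h+1$ distinct switches on.

For $1\le j\le h+1$, the location $y_j$ switches off between its last read before $e_{i_j}$ and $e_{i_j}$. These $h+1$ switches are distinct: if $y_j=y_{j'}$ with $j<j'$, the read at position $i_{j+1}$ separates them. ∎

**Lemma B.3.** *With a $B$-paced placement of ticks, there are at most $(p-1)B$ fresh writes.*

*Proof.* The thread $\rho$ of $T$ has no fresh write. Suppose a thread $\tau\ne\rho$ has $B+1$, with first $w$ and last $w'$. Between them lies a store $t$ of 1 to `d[τ][ρ]`. As $w'\ \mathsf{hb}\ e_L$, the store $t$ is $\mathsf{hb}$-before the scan's check of that flag.

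The check returns 0, so by coherence it reads from the scan's own reset $u$. Hence $t<u$. Go backwards in $\mathsf{mo}$ from $u$ until the first tick store $t'$, so that $t\le t'$. Each reset on the way reads from its predecessor by (C3), so $t'\ \mathsf{hb}\ u$. Both $t$ and $t'$ belong to $\tau$, so $t=t'$ or $t\ \mathsf{po}\ t'$. Thus $w\ \mathsf{hb}\ u\ \mathsf{po}\ e_0$, contradicting the freshness of $w$. ∎

*Proof of soundness in Theorem 1.* For $h=\lfloor (p-1)B/2\rfloor$ we have $2h+2>(p-1)B$. Lemmas B.2 and B.3 therefore give a good checkpoint. ∎

*Proof of soundness in Theorem 2.* The hypothesis concerns RSI executions, so we must construct one to which it applies. Suppose some committed attempt has no good checkpoint. Choose such a $T$ with $\mathrm{end}(T)$ minimal in $\mathsf{hb}$, and let $D$ be the set of events $\mathsf{hb}$-before $\mathrm{end}(T)$.

Let $\pi$ be a checkpoint of $T$. Let $U$ be a prefix of a run of its transaction whose external reads return the values of the views at $\pi$, and whose writes are an initial segment of the writes of $T$. Form a graph $G(\pi,U)$ from:

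- the non-transactional data events in $D$;
- every transaction whose committed attempt has its end in $D$, taken in full, at a good checkpoint (which exists by minimality);
- the unfinished transaction $U$, at checkpoint $\pi$.

Each thread contributes a prefix of a source run. Every data write in $D$ is included, because transactional writes follow the end of their reading phase. Hence all sources are present. So $G(\pi,U)$ is a partial execution of $P$ and an abstraction of $H$, and it is RSI-consistent by Lemma B.1.

Let $w$ be a fresh write that is not $\mathsf{hb}$-before $\pi$, on a location with an external read $r$ in $U$. Then $w$ races with $U$. Indeed, by Lemma B.1, $w\prec r$ would give $w\ \mathsf{hb}\ \pi$, and $r\prec w$ would give $\mathrm{end}(T)\ \mathsf{hb}\ w$, although $w\in D$. Moreover, a repeat arising from a switch is still a repeat in $G(\pi,U)$, since the earlier write lies in $D$.

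*Part (b).* Take $\pi=e_0$, and let $U$ consist of the $n$ initial reads, with the values of the views at $e_0$. Lemma B.2 with $h=c+1$ gives $c+1$ racing repeats with values prescribed by $s$. This contradicts $c$-boundedness.

*Part (a).* Put $i_0=0$ in the lazy case and $i_0=n$ in the eager case. Every location of RS has then been read by $e_{i_0}$, and $L\ge i_0+n(nc+1)$. List RS as $y_1,\dots,y_n$, in the order of the first external reads of the transaction's body.

We show by induction on $j\le n$ that $y_1,\dots,y_j$ are all on at some $e_{i_j}$ with $i_0\le i_j\le i_0+jnc$. The case $j=0$ is trivial. Given $i_j$ with $j<n$, take $\pi=e_{i_j}$. Let $U$ follow the run of the body up to its first read of $y_{j+1}$, and let that read return the value of $\mathrm{view}(\pi,y_{j+1})$. This is a valid choice of $U$ by the induction hypothesis.

Suppose that for each $m=0,\dots,c$, one of $y_1,\dots,y_{j+1}$ is off at position $i_j+mn$. Since $i_j+(c+1)n\le L$, that location switches on within the next $n$ positions. This gives $c+1$ distinct repeats with values prescribed by $s$, none of them $\mathsf{hb}$-before $\pi$. They all race with $U$, contradicting $c$-boundedness. So some $i_{j+1}=i_j+mn$ with $m\le c$ works.

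For $j=n$ we obtain a good checkpoint, contradicting the choice of $T$. ∎

### B.2 Implementation Completeness

Completeness holds for every program, every $L(n)\ge n$, and every placement of ticks. Let $G$ be an RSI-consistent terminating execution of $P$. We construct an RA-consistent execution $H$ with the same outcome.

**Data.** Give each transaction a single attempt, and insert the ticks. Keep $\mathsf{mo}$ and the sources of non-transactional reads. All reads of a data location $x$ in an attempt read from the common source of the transaction's external reads of $x$ (Lemma A.1). All value comparisons then succeed, and by locality the body runs as in $G$.

**Locks.** Let $T'$ write $x$, and let $T\ne T'$ access $x$. Say that $T'$ is *before* $T$ on $x$ if some write of $T'$ to $x$ is:

- $\mathsf{mo}$-before a write of $T$, in case $T$ writes $x$;
- equal to or $\mathsf{mo}$-before the source of the reads of $x$ in $T$, in case it does not.

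Let $\mathsf{lo}$ on $x$ be the transitive closure of the following edges:

- the edges between consecutive events of a section;
- $T'.wu_x\to T.rl_x$, if $T'$ is before $T$ on $x$;
- $T.ru_x\to T'.pl_x$, if $T$ does not write $x$ and $T'$ is not before $T$ on $x$.

Of two writers of $x$, one is before the other, so WSync holds. The only generating edge leaving a promotion goes to its own release. The only one leaving a reader acquisition goes to its own release or promotion. This gives WEx and RShare. Irreflexivity of $\mathsf{lo}$ follows from the next lemma.

Let $\mathsf{hb}_0$ be the transitive closure of $\mathsf{po}$, $\mathsf{lo}$ and the $\mathsf{rf}$ edges on data.

**Lemma B.4.** *The relation $\mathsf{hb}_0$ is irreflexive. Let $w\ \mathsf{hb}_0\ e$ for a data write $w$. If $e$ is a data write or a non-transactional data access, then $w\prec e$. If $e$ is in the reading phase of a transaction, then $w$ is $\prec$-before all events of that transaction in $G$.*

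*Proof.* A *unit* is a non-transactional data event or the attempt of a nonempty transaction. All other events have only $\mathsf{po}$ edges, and can be removed from the interior of a path by transitivity. Edges inside a unit follow $\mathsf{po}$.

To each edge between different units, assign two nonempty sets of events of $G$:

| Edge | Out | In | Kind in Definition 1 |
|---|---|---|---|
| $\mathsf{po}$ | the source unit | the target unit | 1 |
| $\mathsf{rf}$ from $w$ | $\{w\}$ | the target unit | 3, 4 or 5 |
| $T'.wu\to T.rl$ | $T'$ | $T$ | 5 |
| $T.ru\to T'.pl$ | the external reads of $T$ | the writes of $T'$ | 6 |

In each row, every element of Out is $\prec$-before every element of In.

If a path enters a unit and then leaves it, the In set of the entry meets the Out set of the exit. This is clear when In is the whole unit. Otherwise the entry is at a promotion, and In is the set of writes. The exit is then not at a reader release, since these precede all promotions. So Out is the whole unit or a single write.

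Consequently, along any path, each element of the first Out set is $\prec$-before each element of the last In set. A cycle in $\mathsf{hb}_0$ would therefore give a cycle in $\prec$.

Now consider a path from $w$ to $e$. If it stays in one attempt, then $e$ is a later write, and $w\prec e$ by edge 2. Otherwise its first exit is not at a reader release. The first Out set thus contains $w$ or a later write of the same transaction. The last In set contains $e$ if $e$ is a write or is non-transactional. If $e$ is in a reading phase, the last entry is not at a promotion, so the last In set is the whole transaction. ∎

**Flags.** Fix a flag `d[τ][ρ]`. For an attempt $T$ of $\rho$ that resets it, let $t(T)$ be the last tick store to this flag that is $\mathsf{hb}_0$-before $\mathrm{end}(T)$, or the initial write if there is none. The map $t$ is monotone along $\mathsf{po}$.

Define $\mathsf{mo}$ by listing the initial write and the tick stores in program order, and inserting the reset of each $T$ just after $t(T)$. Resets with the same $t(T)$ are placed in program order. Each reset reads from its $\mathsf{mo}$-predecessor, and each check reads from the reset of its own scan. All checks thus succeed, and (C3) holds. The only new edges outside $\mathsf{po}$ go from some $t(T)$ to the reset of $T$.

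Put $\hat e=\mathrm{end}(T)$ if $e$ is in the reading phase of $T$, and $\hat e=e$ otherwise. We claim that each generating edge $e\to f$ of $\mathsf{hb}$ either follows $\mathsf{po}$ inside one reading phase, or satisfies $\hat e\ \mathsf{hb}_0\ \hat f$. Indeed:

- an edge leaving a reading phase follows $\mathsf{po}$, and so its target is after the end of that phase;
- an edge from $t(T)$ to a reset satisfies the claim by the definition of $t(T)$;
- any other edge lies in $\mathsf{hb}_0$, and $f$ equals or $\mathsf{po}$-precedes $\hat f$.

Hence $\mathsf{hb}$ is irreflexive. Moreover, $e\ \mathsf{hb}\ f$ implies $\hat e\ \mathsf{hb}_0\ \hat f$ unless $e$ and $f$ lie in one reading phase.

It remains to check (C2). On data, $w\ \mathsf{hb}\ e$ gives $w\ \mathsf{hb}_0\ \hat e$. Lemma B.4 then reduces (C2) for $H$ to (C2) for $G$.

On a flag, pairs of events in the same thread, and pairs starting at the initial write, satisfy (C2) by construction. Two cases remain.

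- A tick store that is $\mathsf{hb}$-before the reset or check of $T$ is $\mathsf{hb}_0$-before $\mathrm{end}(T)$. It is therefore at most $t(T)$, and so $\mathsf{mo}$-before the reset.
- If the reset of $T$ is $\mathsf{hb}$-before a tick store $t'$, then $\mathrm{end}(T)\ \mathsf{hb}_0\ t'$. By irreflexivity $t'$ is later than $t(T)$, and so $\mathsf{mo}$-after the reset.

By Lemma A.1, $H$ is RA-consistent. Without flags, the construction stops at Lemma B.4. This completes the proofs of Theorems 1 and 2. ∎

## C Proofs of the Lower Bounds

We use two standard facts. First, an interleaving in which each read returns the latest write, and only one thread uses locks, is RA-consistent. Second, by coherence, a thread that reads a location only from itself or from the initial write reads its own latest write there, if it has one.

*Proof of Theorem 3.* Thread 1 runs $T_2$. Thread 2 runs:

```
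b := *;
if b ≠ 0 then { z1 := 1; z2 := 1 }
else while * do
   if * then { z1 := *; z1 := 0 } else { z2 := *; z2 := 0 }
```

RSI allows $b=1$ with $(a_1,a_2)=(1,1)$. It forbids $b=0$ with $(a_1,a_2)=(1,1)$. For in that case the transaction reads from two writes $w\ \mathsf{po}\ w'$ of thread 2. The write of 0 that follows $w$ is $\mathsf{mo}$-after $w$ and is $\prec$-before the transaction through $w'$. This violates (C2).

A complete replacement thus has an execution with $b=1$ that returns $(1,1)$. Replay the events of thread 1 with $b=0$. Around each read or update of $z_i$ that returned $v$, run one loop iteration: `zi := v` just before it, and `zi := 0` just after it. Only thread 1 accesses the other locations, so their values are unchanged. This interleaving returns $(1,1)$ with $b=0$, so the replacement is unsound. ∎

**Lemma C.1.** *Consider a solo run from a state in which every $z_i$ holds $\alpha$. Suppose it stores no other value to the $z_i$ and accesses them at most $(h+1)(n-1)$ times. Then there are $k\le h$ and $q_0,\dots,q_k\in\{z_1,\dots,z_n\}$, with consecutive terms distinct, such that the following holds. For any values $\beta_j\ne\alpha$, define the writes*

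$$\omega_{2j-1}:\ q_j:=\beta_j,\qquad \omega_{2j}:\ q_{j-1}:=\alpha\qquad(1\le j\le k).$$

*(i) Even if the initial value of $q_0$ is changed, the run can be interleaved with $\omega_1,\dots,\omega_{2k}$, in this order, without changing any value it reads.*

*(ii) Take an RSI-consistent execution in which the executed writes among these form a chain $\omega_1\prec\dots\prec\omega_t$, and every other write of $\alpha$ to a $z_i$ is $\prec$-before $\omega_1$. If $T_n$ reads $q_0$ from this chain, it does not return $(\alpha,\dots,\alpha)$.*

*Proof.* Number the accesses to the $z_i$, and regard an access that never occurs as having position $\infty$. Let $q_0$ be a location whose first access is latest, at position $i_1\ge n$. While $i_j$ is finite, let $q_j\ne q_{j-1}$ be a location whose next access after $i_j$ is latest, at position $i_{j+1}$. There are $n-1$ candidates, so $i_{j+1}\ge i_j+n-1$. Hence $i_j\ge j(n-1)+1$, and $i_{k+1}=\infty$ for some $k\le h$.

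(i) Execute $\omega_{2j-1}$ and $\omega_{2j}$ just before access $i_j$. No location is then accessed while it holds a value other than $\alpha$.

(ii) Suppose $T_n$ returns $(\alpha,\dots,\alpha)$, and take the largest $j$ such that it reads from $\omega_{2j}$. Then $\omega_{2j-1}$ is $\prec$-before its read of $q_j$. That read therefore takes $\alpha$ from a write $\mathsf{mo}$-after $\omega_{2j-1}$. Such a write must be $\omega_{2j'}$ with $j'>j$, a contradiction. ∎

*Proof of Theorem 4(a).* The run stores only 1 to the $z_i$. Otherwise, let thread 2 write 1 to every $z_i$ before the run starts, and then read the offending store. This program is 0-bounded, and RSI requires the read to return 1.

Suppose the run makes at most $(c+2)(n-1)$ accesses. Apply Lemma C.1 with $h=c+1$, $\alpha=1$ and all $\beta_j=2$. Thread 1 runs $T_n$. Thread 2 writes 1 to every $z_i\ne q_0$ and then executes $\omega_1,\dots,\omega_{2k}$. By (i), the replacement can return $(1,\dots,1)$. Only the chain writes 1 to $q_0$, so RSI forbids this by (ii).

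It remains to see that the program is $c$-bounded. For a location $z$, let $m_z$ count the indices $1\le j\le k-1$ with $q_j=z$. Each value is written to $z$ at most $m_z+1$ times, and so has at most $m_z$ repeats there. Finally, $\sum_z m_z=\max(k-1,0)\le c$. ∎

*Proof of Theorem 4(b).* The run stores only 0 to the $z_i$, since otherwise a thread with a single read could observe a nonzero value. Suppose it makes at most $(h+1)(n-1)$ accesses. Apply Lemma C.1 with $\alpha=0$ and $\beta_j=j+1$.

Thread 1 executes $\omega_0:\ q_0:=1$ and then $T_n$. Since $2k\le(p-1)B$, we can split $\omega_1,\dots,\omega_{2k}$ into consecutive blocks of at most $B$ writes, each run by its own thread. A thread whose block starts with $\omega_t$ first runs a guard, where $j=\lfloor t/2\rfloor$:

- it reads $q_j$, and stops unless it finds $j+1$;
- if $t$ is odd and $j\ge1$, it then reads $q_{j-1}$, and stops unless it finds 0.

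In the interleaving of (i), each guard succeeds when run just before its block. The replacement can thus return $(0,\dots,0)$.

We show by induction along $\prec$ that, in any RSI-consistent execution, each executed $\omega_t$ with $t\ge1$ satisfies $\omega_{t-1}\prec\omega_t$. Within a block this follows from $\mathsf{po}$. At the start of a block, the first guard read has only one possible source. That source is $\omega_{t-1}$, unless $t=2j+1$ with $j\ge1$, when it is $\omega_{2j-1}$.

In the latter case, $\omega_0,\dots,\omega_{2j-1}$ form a chain before the second guard read, by induction. The last of them on $q_{j-1}$ is nonzero. The second read therefore reads from some $\omega_{t'}$ with $t'\ge2j$. By induction again, $\omega_{2j}\preceq\omega_{t'}\prec\omega_t$, as required.

Because of $\omega_0$, the transaction can read $q_0=0$ only from the chain. By (ii), RSI forbids $(0,\dots,0)$. ∎

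*Proof of Theorem 5.* Suppose a tagging scheme is sound and complete, with replacements $C_\rho$. Let each thread $\rho\in\{1,2,3\}$ execute `uρ := 1`, then $T_2$, and then reads of the other two locations $u_\tau$. Thread 4 is empty. RSI allows every read to return 0, so the scheme has an execution $H$ with this outcome.

*Each $C_\rho$ runs solo.* No write $\mathsf{mo}$-after the store $w_\rho$ of `uρ := 1` decodes to 0. Otherwise, let thread 4 read $u_\rho$ first from $w_\rho$ and then from that write. This extension is RA-consistent, since $w_\rho$ is the first event of its thread. But RSI forbids reading 1 and then 0.

Hence $w_\rho$ is not $\mathsf{hb}$-before the final read of $u_\rho$ in any other thread $\tau$. It follows that no event of $\rho$ is $\mathsf{hb}$-before an event of $C_\tau$. So each replacement reads only from initial writes and from its own thread.

*Every write to a $z_i$ is an update.* Suppose $w$ is a plain store to $z_i$, and choose $v\in\{0,1\}$ different from its decoded value. Let thread 4 execute `zi := v; a := zi`. Place the new store immediately before $w$ in $\mathsf{mo}$, and let the new read read from $w$. As $w$ is not an update, (C3) is preserved, and (C1) and (C2) are immediate. The outcome has $a\ne v$, whereas RSI requires $a=v$.

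*Some replacement writes to neither location.* If two replacements wrote to the same $z_i$, their first writes to it would both be updates reading from the initial write. This contradicts (C3). There are three replacements and two locations, so some $C_\rho$ only reads $z_1$ and $z_2$.

Apply Lemma C.1 to this solo run, with $\alpha=0$, all $\beta_j=1$, and $h$ equal to its number of accesses. Let thread $\rho$ execute `q0 := 1; uρ := 1` and then $T_2$. Let one other thread execute $\omega_1,\dots,\omega_{2k}$. By (i), the scheme can return $(0,0)$. The transaction can read $q_0=0$ only from the chain, so RSI forbids this by (ii). This contradicts soundness. ∎
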